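\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Equivalence classes consisting of open projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary $C^*$-algebra we determine which Murray-von Neumann classes and which unitary orbits of projections in the second dual consist of open projections, and which consist of closed ones. It follows that Murray-von Neumann equivalence preserves openness exactly when the algebra is liminal and is the sum of its center and an annihilator ideal. This strengthens the necessary condition of Kaneda and Schick, which turns out not to be sufficient.

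We also prove that a class containing a non-open projection has members whose distance to the open projections is at least, or arbitrarily close to, $1/\sqrt2$. The constant is optimal. For separable algebras the distance $1$ is attained.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
In Akemann's noncommutative topology \cite{Akemann1969}, \cite{Akemann1971}, the open, closed, and compact subsets of a space are replaced by certain projections in the second dual of a $C^*$-algebra. The second dual is a $W^*$-algebra and so has its own comparison theory of projections. This paper describes exactly when the two structures are compatible.

We first fix the terminology. Let $\A$ be a $C^*$-algebra, not assumed to be unital or separable, and let $1$ be the identity of $\A^{**}$. A projection $p\in\A^{**}$ is \emph{open} if it is the supremum of an increasing net in $\A_+$. It is then the weak$^*$ limit of any approximate identity of $\her(p):=p\A^{**}p\cap\A$. A projection $f$ is \emph{closed} if $1-f$ is open, and \emph{compact} if in addition $fa=f$ for some $a\in\A_+$. The symbols $\sim$ and $\precsim$ denote Murray-von Neumann equivalence and subequivalence in $\A^{**}$, and unitary equivalence refers to the unitaries of $\A^{**}$. A property of projections is \emph{stable} under an equivalence relation if it passes from any projection to all equivalent ones. An \emph{annihilator $C^*$-algebra} is a $c_0$-direct sum of algebras $\K(\Hi_i)$ of compact operators. Ideals are closed and two-sided, and an \emph{annihilator ideal} is an ideal which is an annihilator $C^*$-algebra. Finally, $\A$ is \emph{liminal} if $\pi(\A)=\K(\Hi_\pi)$ for each irreducible representation $\pi$.

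Kaneda and Schick \cite{KS} asked for which $\A$ openness is stable under Murray-von Neumann equivalence. They proved that such an algebra has an annihilator ideal $J$ with $\A/J$ commutative, and \cite[Theorem~1.2]{KS} states that this condition is also sufficient. The latter assertion fails, for two different reasons.

\begin{example}\label{ex:counter}
\emph{Each of the following algebras has an annihilator ideal with quotient $\C$, and for neither is openness stable under Murray-von Neumann equivalence:}
\begin{enumerate}
\item $\A=\K(\ell^2)+\C1$;
\item \emph{the algebra $\A$ of sequences in $\M_2$ which converge to a multiple of the matrix unit $e_{11}$.}
\end{enumerate}
\end{example}
\begin{proof}
(1) Here $\A^{**}=\B(\ell^2)\oplus\C$. Let $e$ be a projection of infinite rank and infinite corank. Then $q:=(e,1)$ is equivalent to the open projection $1$. If $a=k+\lambda1\in\A$ satisfies $a=qaq$, then $\lambda(1-e)$ is compact, so $\lambda=0$. Thus all elements of $q\A^{**}q\cap\A$ vanish in the summand $\C$, and $q$ is not open.

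(2) Here $\A^{**}=(\prod_n\M_2)\oplus\C$. The projection $(e_{11},e_{11},\dots;1)$ belongs to $\A$ and is unitarily equivalent to $q:=(e_{22},e_{22},\dots;1)$. A sequence in $q\A^{**}q\cap\A$ has all its $(1,1)$-entries equal to $0$, so its limit is $0$. Again $q$ is not open.
\end{proof}

The second algebra is \cite[Example~2.8]{KS}. The sufficiency argument in \cite{KS} uses the decomposition $\A^{**}\cong J^{**}\oplus(\A/J)^{**}$, and the difficulty is that a projection whose two components are open for $J$ and for $\A/J$ need not be open for $\A$.

Apart from \cite{KS} we know of no work on the stability question. Equivalence relations between projections already known to be open are studied in \cite{PZ2000}, \cite{ORT2011}, \cite{NW}, and norm perturbations of open and closed projections appear in \cite{Brown}. Our first theorem answers the question. We write $Z(\A)$ for the center of $\A$.

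\begin{theorem}\label{th:main}
The following are equivalent for a $C^*$-algebra $\A$.
\begin{enumerate}
\item Openness is stable under Murray-von Neumann equivalence.
\item $\A$ is liminal and $\A=Z(\A)+J$ for an annihilator ideal $J$.
\item $\A\cong\A_0\oplus\A_1$, where $\A_0$ is an annihilator $C^*$-algebra and $\A_1=Z(\A_1)+J_1$ for an ideal $J_1$ which is a $c_0$-direct sum of full matrix algebras.
\end{enumerate}
\end{theorem}

Each algebra in Example~\ref{ex:counter} satisfies exactly one of the two requirements in~(2). Dropping liminality gives the answer to the neighboring stability questions.

\begin{theorem}\label{th:unitary}
The following are equivalent for a $C^*$-algebra $\A$.
\begin{enumerate}
\item Openness is stable under unitary equivalence.
\item The open projections form a norm-open subset of the set of all projections in $\A^{**}$.
\item Closedness is stable under Murray-von Neumann equivalence.
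\item Compactness is stable under Murray-von Neumann equivalence.
\item $\A=Z(\A)+J$ for an annihilator ideal $J$.
\end{enumerate}
\end{theorem}

Both theorems come from a more precise result, which decides the question for each single projection and assumes nothing about $\A$. Let $\Ah$ be the spectrum of $\A$, and let $\Ah_\infty$ be the set of its infinite-dimensional members. We choose a representative $\pi\colon\A\to\B(\Hi_\pi)$ of each point of $\Ah$ and extend it normally to $\A^{**}$. For a projection $p\in\A^{**}$ put
\[
\supp p:=\{\pi\in\Ah\mid\pi(p)\ne0\}.
\]
For an open set $U\subseteq\Ah$, let $I_U$ be the ideal with spectrum $U$, and let $z_U$ be the open central projection with $I_U^{**}=z_U\A^{**}$. If $p$ is open, then $U:=\supp p$ is open, $I_U$ is the ideal generated by $\her(p)$, and $p\le z_U$. A subset of $\Ah$ is \emph{locally finite in $U$} if each point of $U$ has a neighborhood meeting it in a finite set.

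\begin{definition}
A projection $f\in\A^{**}$ is \emph{sparse over} an open set $U\subseteq\Ah$ if
\begin{enumerate}
\item[(S1)] $\supp f$ is locally finite in $U$, and
\item[(S2)] $\pi(I_U)=\K(\Hi_\pi)$ for each $\pi\in U$ such that $\pi(f)$ has infinite rank.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:local}
Let $\A$ be a $C^*$-algebra, let $p\in\A^{**}$ be an open projection, and put $f:=1-p$ and $U:=\supp p$.
\begin{enumerate}
\item All projections unitarily equivalent to $p$ are open if and only if $f$ is sparse over $U$. This holds if and only if all projections in some norm neighborhood of $p$ are open.
\item All projections $q\sim p$ are open if and only if $I_U$ is liminal and $\supp f\cup\Ah_\infty$ is locally finite in $U$.
\item All projections $g\sim f$ are closed if and only if $V:=U\cup\Ah_\infty$ is open and $f$ is sparse over $V$.
\end{enumerate}
\end{theorem}

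As a companion result we show that stability cannot fail by a small amount (Theorem~\ref{th:gap}). If a class contains a non-open projection, then the supremum of the distances from its members to the set of open projections is at least $1/\sqrt2$, and it is $1$ when $\A$ is separable. The value $1/\sqrt2$ does occur.

We close the introduction with notation and standard facts. For $\pi\in\Ah$ let $z_\pi$ be the minimal central projection with $z_\pi\A^{**}=\B(\Hi_\pi)$. The atomic part $\prod_\pi\B(\Hi_\pi)$ is a direct summand of $\A^{**}$. Hence we may change the components $\pi(x)$ of an element $x\in\A^{**}$ in any bounded way while keeping its nonatomic part. We let $\A^{**}$ act on $\bigoplus_\pi\Hi_\pi$, and we write $\omega_\xi$ for the state given by a unit vector $\xi$. The weak$^*$-compact set of positive functionals on $\A$ of norm at most $1$ is denoted by $Q(\A)$, and its members are extended normally to $\A^{**}$. We write $\A^1$ for $\A$ with a new identity adjoined, so that $(\A^1)^{**}=\A^{**}\oplus\C$.

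\begin{enumerate}
\item[(F1)] Joins of open projections are open, and so is the product of two commuting open projections (\cite{Akemann1969}; see \cite[Lemmas~2.2 and~2.3]{KS}). Hence finite orthogonal sums of closed projections are closed. Minimal projections are closed \cite[3.13.6]{Pedersen}.
\item[(F2)] For an ideal $I$, a projection in $I^{**}$ is open for $I$ if and only if it is open for $\A$. If $\A/I$ is an annihilator $C^*$-algebra, then every projection majorizing the identity of $I^{**}$ is open. Indeed, its image in $(\A/I)^{**}$ is a join of minimal projections of $\A/I$, hence open, and one takes the preimage in $\A$ of the associated hereditary subalgebra.
\item[(F3)] If $p,q$ are open and $\pi(p)\le\pi(q)$ for all $\pi\in\Ah$, then $p\le q$. This holds because a closed left ideal is an intersection of left kernels of pure states \cite[2.9.5]{Dixmier}.
\item[(F4)] If $p$ is open, then $\varphi\mapsto\varphi(p)$ is lower semicontinuous on $Q(\A)$, being a supremum of continuous functions.
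\item[(F5)] For $a\in\A$ and $t>0$, the set $\{\pi\mid\|\pi(a)\|>t\}$ is open in $\Ah$, and $\{\pi\mid\|\pi(a)\|\ge t\}$ is compact \cite[3.3.2, 3.3.7]{Dixmier}.
\item[(F6)] A projection in $\A^{**}$ is compact if and only if it is closed in $(\A^1)^{**}$ \cite[Theorem~2.2]{BN2012}.
\end{enumerate}
We also use that two projections at distance less than $1$ are unitarily equivalent, as are two equivalent projections in a finite $W^*$-algebra.

\section{Equivalence classes of open projections}\label{section:main}
We first prove Theorem~\ref{th:local} and then deduce Theorems~\ref{th:unitary} and~\ref{th:main}. The first two lemmas give the sufficiency of our conditions.

\begin{lemma}\label{lm:sparse}
Let $f$ be a closed projection which is sparse over an open set $U\subseteq\Ah$. Then $z_Uf=\sum_{\pi\in U}z_\pi f$, and $z_U(1-g)$ is open for every projection $g\precsim f$.
\end{lemma}
\begin{proof}
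Let $W\subseteq U$ be an open set for which $F:=W\cap\supp f$ is finite, and let $g\precsim f$. We claim that $z_\pi g$ is closed in $I_W^{**}$ for each $\pi\in F$. If $\pi(g)$ has finite rank, this follows from (F1). Otherwise $\pi(f)$ has infinite rank. By (S2), $\pi(I_W)$ is then a nonzero ideal in $\K(\Hi_\pi)$, so $I_W/(I_W\cap\ker\pi)\cong\K(\Hi_\pi)$. The identity of $(I_W\cap\ker\pi)^{**}$ is therefore $z_W-z_\pi$, and $z_W-z_\pi g$ is open by (F2). This proves the claim. By (F1) and (F2),
\begin{equation}\label{eq:open}
z_W-\sum_{\pi\in F}z_\pi g\quad\text{is open in }\A^{**}.
\end{equation}

For $g=f$, the projection in \eqref{eq:open} and the open projection $z_W(1-f)$ agree in every irreducible representation. They are equal by (F3), so
\[
z_Wf=\sum_{\pi\in F}z_\pi f.
\]
For general $g\precsim f$ it follows that $z_Wg$ lies under the central projection $\sum_{\pi\in F}z_\pi$. Thus \eqref{eq:open} says that $z_W(1-g)$ is open. By (S1) the sets $W$ cover $U$, so $z_U=\bigvee_Wz_W$. Both assertions follow on taking joins.
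\end{proof}

The next lemma is known; see Hamana \cite{Hamana}. We include a short proof.

\begin{lemma}\label{lm:finite}
If $\Ah_\infty=\emptyset$, then $\A^{**}$ is finite.
\end{lemma}
\begin{proof}
For $n\ge1$ let $I_n$ be the intersection of the kernels of the irreducible representations of dimension at most $n$, and let $z_n$ be the identity of $I_n^{**}$. The algebra $\A/I_n$ satisfies the standard polynomial identity of degree $2n$. So does its second dual $(1-z_n)\A^{**}$, which is therefore finite. It remains to show that $\bigwedge_nz_n=0$.

Otherwise there is a state $\varphi$ with $\varphi(z_n)=1$ for all $n$. Choose $a_n\in I_n$ with $0\le a_n\le1$ and $\varphi(a_n)>1-4^{-n}$. The function
\[
h\colon Q(\A)\to[0,\infty],\qquad h(\psi):=\sum_{n\ge1}\bigl(1-\psi(a_n)\bigr),
\]
is affine and lower semicontinuous, and $h(\varphi)<1$. Its minimizers form a nonempty compact face of $Q(\A)$, so one of them, $\psi$, is an extreme point of $Q(\A)$. Since $h(\psi)<1$, we have $\psi(a_n)>0$ for all $n$. Thus $\psi$ is a pure state whose representation vanishes on no $I_n$. This representation is infinite-dimensional, contrary to the hypothesis.
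\end{proof}

For the necessity we translate a failure of sparseness into a statement about vectors.

\begin{lemma}\label{lm:vectors}
Let $p$ be open, and suppose that $1-p$ is not sparse over $U:=\supp p$. Then there exist $b\in\A$ with $0\le b\le p$, representations $\pi_n\in\Ah$, and vectors $\xi_n,\eta_n\in\Hi_{\pi_n}$ such that $\xi_1,\eta_1,\xi_2,\eta_2,\dots$ is orthonormal and
\[
b\xi_n=p\xi_n=\xi_n,\qquad b\eta_n=p\eta_n=0\qquad(n\in\N).
\]
The $\pi_n$ can be taken either all distinct or all equal.
\end{lemma}
\begin{proof}
Suppose that (S1) fails at $\pi\in U$. Choose $a\in\her(p)_+$ with $\|\pi(a)\|>1$. By (F5) there are distinct $\pi_n\in\supp(1-p)$ with $\|\pi_n(a)\|>1$. Take unit vectors $\xi_n$ in the range of $\chi_{[1,\infty)}(\pi_n(a))$ and $\eta_n$ in the range of $\pi_n(1-p)$.

Suppose instead that (S2) fails at $\pi\in U$. If $\pi(\her(p))$ consisted of compact operators, then so would the irreducible algebra $\pi(I_U)$, which would then equal $\K(\Hi_\pi)$. Hence $\pi(a)$ is not compact for some $a\in\her(p)_+$. After rescaling $a$, the projection $\chi_{[1,\infty)}(\pi(a))$ has infinite rank. Put $\pi_n:=\pi$, and take orthonormal sequences $(\xi_n)$ in the range of this projection and $(\eta_n)$ in the range of $\pi(1-p)$.

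In both cases $b:=\min(a,1)$ has the required properties.
\end{proof}

The next lemma is the central step. Moving a piece of an open projection into its complement is also the method of \cite[Lemma~2.6]{KS}. Here we move infinitely many rank-one pieces, and we fix a limit functional before deciding where to start moving.

\begin{lemma}\label{lm:key}
In the situation of Lemma~\ref{lm:vectors}, let $0<\theta\le\pi/2$. Put
\[
\zeta_n:=(\cos\theta)\eta_n-(\sin\theta)\xi_n,
\]
and let $\psi\in Q(\A)$ be a weak$^*$ cluster point of $(\omega_{\zeta_n})$. Then there are projections $q_N$, $N\in\N$, unitarily equivalent to $p$, such that
\[
\|q_N-p\|=\sin\theta,\qquad q_N\zeta_n=0\quad(n\ge N),
\]
and $\psi(q_N)\to\psi(p)\ge\sin^2\theta$. For large $N$ the projection $q_N$ is not open.
\end{lemma}
\begin{proof}
Let $e_N$ be the projection in the atomic part of $\A^{**}$ onto the closed span of $\{\xi_n,\eta_n\mid n\ge N\}$. It commutes with $p$, and $e_N\searrow0$. Let $u_N\in\A^{**}$ be the unitary which is the identity on $1-e_N$ and satisfies
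\[
u_N\xi_n=(\cos\theta)\xi_n+(\sin\theta)\eta_n,\qquad u_N\eta_n=\zeta_n\qquad(n\ge N).
\]
Put $q_N:=u_Npu_N^*$. The first two assertions are immediate. As $\omega_{\zeta_n}(b)=\sin^2\theta$ for all $n$ and $b\in\A$, we have $\psi(p)\ge\psi(b)=\sin^2\theta$. Moreover $-e_N\le q_N-p\le e_N$, and $\psi$ is normal on $\A^{**}$, so
\[
|\psi(q_N)-\psi(p)|\le\psi(e_N)\longrightarrow0.
\]
If $q_N$ is open, then $\psi(q_N)=0$ by (F4), because $\omega_{\zeta_n}(q_N)=0$ for $n\ge N$. This is impossible for large $N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:local}}]
(1) Let $f$ be sparse over $U$ and let $q=upu^*$ with $u$ unitary. Then $q\le z_U$ and $1-q\sim f$, so $q=z_Uq$ is open by Lemma~\ref{lm:sparse}. If all unitary conjugates of $p$ are open, then so are all projections at distance less than $1$ from $p$. Finally, if $f$ is not sparse over $U$, then Lemma~\ref{lm:key} gives non-open projections arbitrarily close to $p$.

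(2) Put $S:=\supp f\cup\Ah_\infty$. Suppose that all projections equivalent to $p$ are open. For each $\pi\in\Ah_\infty$ replace $\pi(p)$ by a projection of the same rank and of infinite corank, and leave the rest of $p$ unchanged. This gives $q\sim p$ with $\supp q=U$ and $\supp(1-q)=S$. By (1), $1-q$ is sparse over $U$. Now (S1) says that $S$ is locally finite in $U$, and (S2) shows that $I_U$ is liminal.

Conversely, assume these two conditions and let $q\sim p$. Then $q\le z_U$. It suffices to show that $z_Wq$ is open for each open set $W\subseteq U$ with $W\cap S$ finite. Points are closed in the spectrum of a liminal algebra, so $W':=W\setminus S$ is open. By (F3) we have $z_{W'}\le p$, whence $z_{W'}q\sim z_{W'}$. Lemma~\ref{lm:finite}, applied to $I_{W'}$, shows that $z_{W'}$ is finite. Therefore $z_{W'}\le q$. The quotient $I_W/I_{W'}$ is liminal with finite discrete spectrum, so it is a finite direct sum of algebras of compact operators. By (F2), $z_Wq$ is open.

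(3) Suppose that all projections equivalent to $f$ are closed. Whenever $\pi(f)$ has infinite rank, replace it by a proper subprojection of the same rank. This gives $g\sim f$ with $\supp(1-g)=V$. As $1-g$ is open, so is $V$. By (1), $g$ is sparse over $V$. So is $f$, since $\pi(f)$ and $\pi(g)$ have the same rank for every $\pi$.

Conversely, let $V$ be open, let $f$ be sparse over $V$, and let $g\sim f$. We have $1-z_V\le f$, and $1-z_V$ is finite by Lemma~\ref{lm:finite} applied to $\A/I_V$. Hence $1-z_V\le g$. Thus $1-g=z_V(1-g)$, which is open by Lemma~\ref{lm:sparse}.
\end{proof}

To pass from single projections to the whole algebra we use the ideal of $\A^{**}$ generated by its minimal projections,
\[
\Kc:=\bigoplus_{\pi\in\Ah}^{c_0}\K(\Hi_\pi).
\]

\begin{lemma}\label{lm:corner}
If all unitary conjugates of a projection $p$ are open, then $(1-p)xb\in\Kc$ for all $x\in\A^{**}$ and $b\in\her(p)$.
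\end{lemma}
\begin{proof}
By Theorem~\ref{th:local}, $1-p$ is sparse over $U:=\supp p$. Put $y:=(1-p)xb$. Since $b\in I_U$, we have $y=z_U(1-p)xb$, which lies in the atomic part by Lemma~\ref{lm:sparse}. Its components vanish outside $S:=U\cap\supp(1-p)$. For $\pi\in S$, either $\pi(1-p)$ has finite rank or $\pi(b)$ is compact, so $\pi(y)$ is compact. For $\varepsilon>0$ the set $\{\pi\mid\|\pi(b)\|\ge\varepsilon\}$ is a compact subset of $U$, so by (S1) it meets $S$ in a finite set. Hence $y\in\Kc$.
\end{proof}

The following lemma is close in spirit to the description of weakly compact derivations by Akemann and Wright \cite{AW1979}. We write $h_+$ and $h_-$ for the positive and negative parts of a self-adjoint element $h$.

\begin{lemma}\label{lm:center}
Suppose that
\begin{equation}\label{eq:compact}
(a-t)_-\,x\,(a-t)_+\in\Kc\qquad(a\in\A_+,\ t>0,\ x\in\A^{**}).
\end{equation}
Then $J:=\A\cap\Kc$ is an annihilator ideal and $\A=Z(\A)+J$.
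\end{lemma}
\begin{proof}
Let $a\in\A_+$, and let $\rho$ be an irreducible representation of the $C^*$-algebra $\A^{**}$ which vanishes on $\Kc$. By \eqref{eq:compact} and irreducibility, for each $t>0$ one of the operators $(\rho(a)-t)_\pm$ is zero. So $\rho(a)$ is a scalar. It follows that the image of $\A$ in $\A^{**}/\Kc$ is central. In particular $\A/J$ is commutative. The ideal $J$ is a $C^*$-algebra of compact operators, hence an annihilator $C^*$-algebra \cite[4.7.20]{Dixmier}.

Let $z$ be the identity of $J^{**}$. Then $(1-z)\A^{**}$ is commutative, so it lies in $Z(\A^{**})$. Also $z\Kc=J$, since both sides are the ideal of $J^{**}$ generated by its minimal projections.

Now let $a\in\A$. By Dixmier's approximation theorem \cite[Theorem~8.3.5]{KR}, the norm-closed convex hull of the unitary conjugates of $a$ in $\A^{**}$ contains some $c\in Z(\A^{**})$. All these conjugates are congruent to $a$ modulo $\Kc$, so $k:=a-c\in\Kc$. Then $zk\in J$, and the element $a-zk=c+(1-z)k$ of $\A$ is central.
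\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:unitary}}]
The equivalence of (1) and (2) follows from Theorem~\ref{th:local}(1), and (3) implies (1) by taking complements.

(1)$\Rightarrow$(5). For $a\in\A_+$ and $t>0$, the projection $p:=\chi_{(t,\infty)}(a)$ is open. We have $(a-t)_+\in\her(p)$ and $(a-t)_-=(a-t)_-(1-p)$. Lemma~\ref{lm:corner} gives \eqref{eq:compact}, and Lemma~\ref{lm:center} applies.

(5)$\Rightarrow$(1). The annihilator ideal $J$ is an ideal in $J^{**}$, hence in $\A^{**}$, and $Z(\A)\subseteq Z(\A^{**})$. So $u\A u^*=\A$ for every unitary $u\in\A^{**}$, and conjugation by $u$ preserves openness.

(5)$\Rightarrow$(3). Let $f$ be closed and put $U:=\supp(1-f)$. Since (1) holds, $f$ is sparse over $U$. As $\A/J$ is commutative, $\Ah_\infty$ lies in the discrete open set $\widehat J$. Hence $V:=U\cup\Ah_\infty$ is open and (S1) holds over $V$. If $\pi\in V$ and $\pi(f)$ has infinite rank, then $\pi(I_U)$ is $0$ or $\K(\Hi_\pi)$. Since $I_V\subseteq I_U+J$, we get $\pi(I_V)=\K(\Hi_\pi)$. So $f$ is sparse over $V$, and Theorem~\ref{th:local}(3) applies.

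(5)$\Rightarrow$(4). The algebra $\A^1$ also satisfies (5), hence (3). Now use (F6).

(4)$\Rightarrow$(5). For $a\in\A_+$ and $t>0$, the projection $f:=\chi_{[t,\infty)}(a)$ is compact. Let $p$ be its complement in $(\A^1)^{**}$. By (4) and (F6), all unitary conjugates of $p$ in $(\A^1)^{**}$ are open. Computed in $\A^1$, the element $(a-t)_-$ belongs to $\her(p)$, while $(a-t)_+=(a-t)_+f$. By Lemma~\ref{lm:corner} for $\A^1$,
\[
(a-t)_+\,x^*\,(a-t)_-\in(\Kc\oplus\C)\cap\A^{**}=\Kc\qquad(x\in\A^{**}).
\]
Taking adjoints gives \eqref{eq:compact}, and Lemma~\ref{lm:center} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
(1)$\Rightarrow$(2). Theorem~\ref{th:unitary} gives $\A=Z(\A)+J$, and Theorem~\ref{th:local}(2) with $p=1$ shows that $\A$ is liminal.

(2)$\Rightarrow$(3). Write $J=\A_0\oplus J_1$, where $\A_0$ collects the infinite-dimensional summands and $J_1$ the finite-dimensional ones. If $c\in Z(\A)$ and $\pi\in\Ah_\infty$, then $\pi(c)$ is both scalar and compact, so it is zero. Hence $Z(\A)\A_0=0$. The $C^*$-subalgebra $\A_1:=Z(\A)+J_1$ is thus orthogonal to $\A_0$, and $\A=\A_0\oplus\A_1$.

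(3)$\Rightarrow$(1). A projection in $\A_0^{**}\oplus\A_1^{**}$ is open exactly when both components are. All projections in $\A_0^{**}$ are open by (F2). The algebra $\A_1^{**}$ is the direct sum of a product of matrix algebras and a commutative algebra, so it is finite. Equivalent projections in it are therefore unitarily equivalent, and Theorem~\ref{th:unitary} applies to $\A_1$.
\end{proof}

\begin{remark}
One can say precisely which of the extensions in \cite{KS} have the stability property. Let $J=\bigoplus_{i\in\Lambda}^{c_0}\K(\Hi_i)$ be an ideal with $\A/J$ commutative, let $z$ be the identity of $J^{**}$, and let
\[
\tau\colon\A/J\to\Bigl(\prod_{i\in\Lambda}\B(\Hi_i)\Bigr)\Big/J,\qquad\tau(a+J)=za+J,
\]
be the Busby invariant. An element $k$ of any annihilator ideal lies in $\Kc$, so $zk\in J$ and $k-zk\in Z(\A)$. Hence condition~(5) of Theorem~\ref{th:unitary} may be tested with this particular $J$. Consequently, openness is stable under unitary equivalence if and only if every value of $\tau$ is represented by a family of scalars $(\lambda_i1_{\Hi_i})_{i\in\Lambda}$. It is stable under Murray-von Neumann equivalence if and only if, in addition, $\lambda_i=0$ whenever $\Hi_i$ is infinite-dimensional.
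\end{remark}

\begin{example}
Theorem~\ref{th:local} also gives explicit answers for algebras in which stability fails.
\begin{enumerate}
\item Let $\A=C_0(\Omega,\M_n)$ and let $p$ be open. All projections equivalent to $p$ are open if and only if $\{\omega\mid p(\omega)\ne0,1\}$ has no accumulation point in $\{\omega\mid p(\omega)\ne0\}$.
\item Let $\A$ be simple and not an algebra of compact operators. The only nonempty open subset of $\Ah$ is $\Ah$ itself. By Theorem~\ref{th:local} and Lemma~\ref{lm:sparse}, the unitary orbit of a projection $p\ne0$ consists of open projections if and only if $1-p$ is a finite sum of minimal projections. The Murray-von Neumann class of $p\ne0$ never does.
\end{enumerate}
\end{example}

\appendix
\section*{Appendix. The distance to the open projections}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
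\renewcommand{\theequation}{A.\arabic{equation}}
A class which does not consist of open projections might still stay uniformly close to them. We rule this out, with the best constants. Let $\Op$ be the set of open projections in $\A^{**}$. For a nonempty set $\Cl$ of projections put
\[
\delta(\Cl):=\sup_{q\in\Cl}\dist(q,\Op)\in[0,1].
\]

\begin{theorem}\label{th:gap}
Let $\Cl$ be a unitary orbit or a Murray-von Neumann class of projections in $\A^{**}$ which is not contained in $\Op$.
\begin{enumerate}
\item We have $\delta(\Cl)\ge1/\sqrt2$.
\item If $\A$ is separable, then $\dist(q,\Op)=1$ for some $q\in\Cl$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a non-open $q_0\in\Cl$. If no unitary conjugate of $q_0$ is open, then $\dist(q_0,\Op)=1$ and we are done. Otherwise let $p$ be an open unitary conjugate of $q_0$. By Theorem~\ref{th:local}(1), $1-p$ is not sparse over $\supp p$. Take $b,\pi_n,\xi_n,\eta_n$ from Lemma~\ref{lm:vectors}.

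(1) Apply Lemma~\ref{lm:key} with $\sin\theta=1$. Then $\psi$ is a state, it is a cluster point of $(\omega_{\xi_n})$, and $\psi(1-q_N)\to0$. Let $r$ be open and put $d:=\|r-q_N\|$. For $n\ge N$ we have
\[
\omega_{\xi_n}(r)=\|(r-q_N)\xi_n\|^2\le d^2,
\]
so $\psi(r)\le d^2$ by (F4). The triangle inequality for the seminorm $x\mapsto\psi(x^*x)^{1/2}$ gives
\[
(1-d^2)^{1/2}\le\psi(1-r)^{1/2}\le\psi(1-q_N)^{1/2}+d.
\]
The function $(1-d^2)^{1/2}-d$ is continuous and decreasing on $[0,1]$, and $\dist(q_N,\Op)\le\delta(\Cl)$. Therefore
\[
(1-\delta(\Cl)^2)^{1/2}-\delta(\Cl)\le\psi(1-q_N)^{1/2}\longrightarrow0,
\]
which proves (1).

(2) Passing to a subsequence, we may assume that $\omega_{\xi_n}\to\psi$ in $Q(\A)$. Then $\psi(p)=\psi(b)=1$. Let $(w_k)$ be a norm-dense sequence in the unitary group of $\A+\C1\subseteq\A^{**}$. We construct a unitary conjugate $q$ of $p$ such that
\begin{equation}\label{eq:liminf}
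\liminf_{n\to\infty}\|qw_k\xi_n\|=0\qquad\text{for every }k.
\end{equation}
Fix a sequence $(k(j))_{j\in\N}$ which takes every value infinitely often. If the $\pi_n$ are distinct, choose a unitary $u\in\A^{**}$ with $u\eta_n=w_{k(n)}\xi_n$ for all $n$, and put $q:=upu^*$.

Suppose that all $\pi_n$ equal $\pi$. Then $\Hi_\pi$ is separable, and $\pi(p)$ has infinite rank and corank. For each $k$, the sequence $(w_k\xi_n)_n$ tends weakly to $0$. So we can inductively choose $n_1<n_2<\cdots$ and an orthonormal sequence $\zeta_1,\zeta_1',\zeta_2,\zeta_2',\dots$ in $\Hi_\pi$ with
\[
\|\zeta_j-w_{k(j)}\xi_{n_j}\|<1/j.
\]
Obtain $q$ from $p$ by replacing $\pi(p)$ with the projection onto $\{\zeta_j\mid j\in\N\}^\perp$. This projection also has infinite rank and corank. Hence $q$ is unitarily equivalent to $p$, and \eqref{eq:liminf} holds.

Now suppose that $r$ is open and $d:=\|r-q\|<1$. Each $w_k^*rw_k$ is open, so (F4) and \eqref{eq:liminf} give
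\[
\psi(w_k^*rw_k)\le\liminf_{n\to\infty}\|rw_k\xi_n\|^2\le d^2.
\]
By Kaplansky's density theorem for unitaries \cite[2.3.3]{Pedersen}, the $w_k$ are strongly dense in the unitary group of $\A^{**}$, taken in the universal representation. So $\psi(w^*rw)\le d^2$ for every unitary $w\in\A^{**}$. But $r$ is unitarily equivalent to $q$, hence to $p$. We obtain $1=\psi(p)\le d^2$, a contradiction.
\end{proof}

The last example shows that the constant in (1) is optimal for both equivalence relations. In particular, (2) is false without separability.

\begin{example}
\emph{There exist a $C^*$-algebra $\A$ and a set $\Cl$ of projections in $\A^{**}$ which is both a unitary orbit and a Murray-von Neumann class, and for which $\delta(\Cl)=1/\sqrt2$.}
\end{example}
\begin{proof}
We write $[\xi]$ for the projection onto $\C\xi$. Put $T:=\{0,1\}^{\N}$ and $\Hi_n:=\ell^2(\{0,1\}^n)\otimes\C^2$. The first $n$ digits of $\alpha\in T$ determine a two-dimensional summand $E_n^\alpha$ of $\Hi_n$. For $\alpha\ne\beta$ we have $E_n^\alpha\perp E_n^\beta$ for all large $n$.

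There are continuum many sequences $(\eta_n)$ of unit vectors $\eta_n\in\Hi_n$. List them as $(\eta_n^\alpha)_n$, $\alpha\in T$, so that each occurs infinitely often. Choose unit vectors
\[
\xi_n^\alpha\in E_n^\alpha\quad\text{with}\quad\xi_n^\alpha\perp\eta_n^\alpha.
\]
Let $J:=\bigoplus_n^{c_0}\B(\Hi_n)$, and let $e_{\alpha\beta}\in\prod_n\B(\Hi_n)$ have $n$th component $\langle\,\cdot\,,\xi_n^\beta\rangle\xi_n^\alpha$. Modulo $J$ the $e_{\alpha\beta}$ form a system of nonzero matrix units. The closed span $\A$ of $J$ and the $e_{\alpha\beta}$ is therefore a $C^*$-algebra with $\A/J\cong\K(\ell^2(T))$, and
\[
\A^{**}=\Bigl(\prod_n\B(\Hi_n)\Bigr)\oplus\B(\ell^2(T)).
\]
Denote the components of $x\in\A^{**}$ by $x(n)$ and $x(\infty)$, and the canonical basis of $\ell^2(T)$ by $(\varepsilon_\alpha)$.

Let $\Cl$ be the set of projections $q$ such that every $q(n)$ has corank one and $q(\infty)$ has rank one. This is a single class for both relations. We have $\omega_{\xi_n^\alpha}\to\omega_{\varepsilon_\alpha}$ in $Q(\A)$, as one checks on $J$ and on the $e_{\beta\gamma}$. So by (F4) the member of $\Cl$ with components $1-[\xi_n^\alpha]$ and $[\varepsilon_\alpha]$ is not open. Theorem~\ref{th:gap} gives $\delta(\Cl)\ge1/\sqrt2$.

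For the reverse inequality let $q\in\Cl$, say $q(n)=1-[\eta_n]$ and $q(\infty)=[\xi]$ with unit vectors $\eta_n$ and $\xi$. By norm continuity of $\dist(\,\cdot\,,\Op)$ we may assume that $\xi=\sum_{\beta\in F}c_\beta\varepsilon_\beta$ with $F$ finite. Choose $\alpha\notin F$ with $\eta_n^\alpha=\eta_n$ for all $n$. Choose $N$ such that the vectors $\xi_n^\beta$, $\beta\in F\cup\{\alpha\}$, are orthonormal for each $n\ge N$. Define unit vectors
\[
\zeta:=\frac{\xi+\varepsilon_\alpha}{\sqrt2},\qquad
\zeta_n:=\frac1{\sqrt2}\Bigl(\sum_{\beta\in F}c_\beta\xi_n^\beta+\xi_n^\alpha\Bigr)\quad(n\ge N).
\]
The sequence $e:=(0,\dots,0,[\zeta_N],[\zeta_{N+1}],\dots)$ is a projection in $\A$ with $e(\infty)=[\zeta]$. Since $\eta_n\perp\xi_n^\alpha$, we have $|\langle\eta_n,\zeta_n\rangle|\le1/\sqrt2$. For $n\ge N$ let $\eta_n'$ be the normalization of $\eta_n-\langle\eta_n,\zeta_n\rangle\zeta_n$. Then
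\[
\|[\eta_n]-[\eta_n']\|=|\langle\eta_n,\zeta_n\rangle|\le\frac1{\sqrt2},\qquad\|[\xi]-[\zeta]\|=\frac1{\sqrt2}.
\]
Define a projection $r$ by $r(n):=q(n)$ for $n<N$, $r(n):=1-[\eta_n']$ for $n\ge N$, and $r(\infty):=[\zeta]$. Then $\|r-q\|\le1/\sqrt2$. Moreover $r\ge e$, and $r-e$ is a projection in $J^{**}$, hence open. So $r=e\vee(r-e)$ is open, and $\delta(\Cl)\le1/\sqrt2$.
\end{proof}

\end{document}
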